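\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Le}{\mathcal L}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathsf T}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tA}{\widetilde A}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Inhomogeneous random matrices of large norm]{The smallest singular value of inhomogeneous random matrices of large norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an $n\times n$ random matrix with independent, uniformly anti-concentrated entries. Livshyts, Tikhomirov and Vershynin proved that
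$$\P\{\sigma_n(A)\le \varepsilon/\sqrt n\}\le C\varepsilon+2e^{-cn}$$
whenever $\E\|A\|_\HS^2=O(n^2)$. We prove this bound when $\E\|A\|_\HS^2=O(n^\beta)$ for some $\beta<7/3$. If the fluctuations of the entries are tight, for instance if the variances are bounded and the means are arbitrary, then every $\beta<3$ is admissible, and the exponent $3$ is optimal. Bounded moments of any order $p>1$ also suffice.

For tight entries we determine, up to a factor $n^{o(1)}$, the worst-case lower tail of $\sigma_n(A)$ for every polynomial size of $A$. This closes the gap between the bounds of Tao--Vu and Jain--Sah--Sawhney in smoothed analysis with discrete noise.
\end{abstract}
\maketitle

\section{Introduction}

How close to singular is a square matrix with independent random entries? The distance from an $n\times n$ matrix $A$ to the singular matrices is its smallest singular value
$$\sigma_n(A)=\min_{|x|=1}|Ax|.$$
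For standard Gaussian entries it is of order $n^{-1/2}$ \cite{Ede}. For centered i.i.d.\ subgaussian entries of unit variance, Rudelson and Vershynin \cite{RV08} proved that
\begin{equation}\label{RV}
\P\Big\{\sigma_n(A)\le\frac{\varepsilon}{\sqrt n}\Big\}\le C\varepsilon+2e^{-cn},\qquad\varepsilon\ge0 .
\end{equation}
The constant $C$ has since been sharpened in that setting \cite{SSS,HC}. In another direction, the hypotheses were weakened by Rebrova and Tikhomirov \cite{RT}, by Livshyts \cite{Liv}, and then by Livshyts, Tikhomirov and Vershynin \cite{LTV}. Write $\Le(Z,t)=\sup_u\P\{|Z-u|<t\}$. The theorem of \cite{LTV} gives \eqref{RV} for independent entries with $\Le(A_{ij},1)\le b<1$ and $\E\|A\|_\HS^2\le Kn^2$.

This paper concerns the last condition, which restricts the size of $A$. Its role is clearest for $A=M+\Xi$, where $M$ is deterministic and $\Xi$ has i.i.d.\ entries. For Gaussian noise, \eqref{RV} holds for every $M$ \cite{SST}; see \cite{Tik20} for other continuous distributions. For discrete noise this is false, as Tao and Vu observed \cite{TV}. They showed that if $\|M\|\le n^a$, then $\sigma_n(A)\ge n^{-O(aB)}$ with probability $1-n^{-B}$, for $a,B\ge1$. For subgaussian noise and $1/2<a<1$, Dong \cite{Dong} obtained \eqref{RV} with the right side replaced by $Cn^{2a-1}\varepsilon+C\exp(-cn^{2-2a})$. Jain, Sah and Sawhney \cite{JSS} proved \eqref{RV} itself for subgaussian noise when a constant fraction of the singular values of $M$ are $O(\sqrt n)$. None of these results gives \eqref{RV} for discrete noise when nearly all singular values of $M$ are much larger than $\sqrt n$.

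Our first result relaxes the size condition of \cite{LTV} by a power of $n$ and adds no other assumption.

\begin{theorem}[Main]\label{main}
Let $p\in(0,2]$, $a<2/3$, $K>0$ and $b\in(0,1)$. Let $A$ be an $n\times n$ random matrix with independent entries such that
$$\max_{i,j}\Le(A_{ij},1)\le b\qquad\text{and}\qquad\sum_{i,j}\E|A_{ij}|^p\le Kn^{1+pa}.$$
Then \eqref{RV} holds with $C,c>0$ depending only on $p,a,K,b$.
\end{theorem}

The theorem of \cite{LTV} is the case $p=2$, $a=1/2$. Theorem~\ref{main} allows $\E\|A\|_\HS^2\le Kn^\beta$ for any $\beta<7/3$, or $\sum\E|A_{ij}|^p\le Kn^2$ for any $p\in(3/2,2]$.

Let $\overline Z=Z-Z'$, where $Z'$ is an independent copy of $Z$. We call the entries of $A$ \emph{$(\kappa,q)$-tight} if
$$\P\{1\le|\overline A_{ij}|\le\kappa\}\ge q\quad\text{for all }i,j.$$
This condition does not involve the means. It holds for uniformly anti-concentrated entries with bounded variances. After rescaling, it also holds for $M+\Xi$ with any $M$ and any non-degenerate i.i.d.\ noise. For tight entries we can treat all polynomial sizes.

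\begin{theorem}[Tight entries]\label{tight}
Let $p\in(0,2]$, $a\ge1/2$, $\kappa\ge1$ and $q,\gamma\in(0,1)$. Let $A$ have independent $(\kappa,q)$-tight entries, and suppose that $\sum_{i,j}\E|A_{ij}|^p\le nL^p$ with $\sqrt n\le L\le n^a$. Then for all $t\ge0$,
\begin{equation}\label{tail}
\P\{\sigma_n(A)\le t\}\le Ct\sqrt n+Cn^\gamma\max_{k\ge1}\,n^{-k(k-1)/4}\min\Big\{1,\,t\Big(\frac L{\sqrt n}\Big)^k\Big\}+2e^{-cn}.
\end{equation}
Here $k$ ranges over integers, and $C,c>0$ depend only on $p,a,\kappa,q,\gamma$.
\end{theorem}

If $L\le n$, the maximum is at most $tL/\sqrt n$. This gives the following.

\begin{corollary}\label{cor}
For independent tight entries, \eqref{RV} holds whenever $\sum\E|A_{ij}|^p\le Kn^{1+pa}$ with $p\in(0,2]$ and $a<1$. In particular, it holds if $\E\|A\|_\HS^2\le Kn^\beta$ with $\beta<3$. It also holds for independent, uniformly anti-concentrated entries with uniformly bounded moments of some order $p>1$.
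\end{corollary}

Theorem~\ref{tight} is sharp up to the factor $n^\gamma$. Let the entries of $\Xi$ be $0$ with probability $1/2$ and $\pm1$ with probability $1/4$ each. Let $M=\mathrm{diag}(L,\dots,L,0)$ with $L\ge Cn^{1/p}$; the hypotheses force $L\ge cn^{1/p}$ in any case. It is proved in \cite{JSS} that for each fixed $k$ and large $n$,
\begin{equation}\label{lower}
\P\{\sigma_n(M+\Xi)\le t_k\}\ge c_kn^{-k(k-1)/4},\qquad t_k=C_k(\sqrt n/L)^k .
\end{equation}
So the $k$th term of the maximum in \eqref{tail} is attained for $t\ge t_k$. Remark~\ref{rem} covers $t<t_k$, and Gaussian matrices attain the term $t\sqrt n$. Taking $k=1$ shows that \eqref{RV} fails once $L/n\to\infty$. Hence the exponents $a=1$ and $\beta=3$ in Corollary~\ref{cor} cannot be increased.

The authors of \cite{JSS} predicted that the power of $n$ in \eqref{lower} is sharp. Theorem~\ref{tight} confirms this for polynomially bounded $L\ge n^{k/2}$. It also shows that for non-degenerate noise of finite variance and $\|M\|\le n^a$,
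$$\P\{\sigma_n(M+\Xi)\le n^{-C(B+a\sqrt B)}\}\le n^{-B}\qquad(a,B\ge1,\ n\text{ large}).$$
This replaces the exponent $O(aB)$ of \cite{TV} by one of optimal order.

Let us describe the proof. When $L\gg\sqrt n$, almost null vectors can be close to sparse, so the usual reduction to incompressible vectors is unavailable. We add a Gaussian matrix with entries of size $t$ and bound $\P\{\sigma_n(A)\le t\}$ by $t$ times the weighted area of the hypersurface of singular matrices. The coarea formula expresses this area through the densities of the distances from each column to the span of the others. If the kernel vector is spread over $y^2$ coordinates, then essentially only $y^2$ columns contribute. After a transposition, the normal vector is at least as spread out, and this lowers the density of each distance.

The main tool for these densities is a structure theorem for the normal vector (Theorem~\ref{structure}). The randomized least common denominator of \cite{LTV} detects the first frequency at which a vector resonates with the distribution of a column. For large matrices such resonances do occur, so we follow all of them. Each long gap between resonances costs a factor $n^{-1/2}$ of volume per coordinate, and this produces the powers $n^{-k(k-1)/4}$.

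Several ingredients adapt earlier ideas. Lemma~\ref{quad} follows the use of the Brascamp--Lieb inequality in \cite{RV15}, and Lemma~\ref{spread} is an argument in the style of Hal\'asz \cite{Hal}. The projection in Lemma~\ref{sparse} comes from \cite{Tik16,JSS}, and a flat block of coordinates as in Lemma~\ref{V} is used in \cite{Dong}. Lemma~\ref{first} is a continuous form of the random rounding of \cite{Liv,LTV}. A surface integral is used for sign matrices in \cite{HC}, and \cite{SSS,HC} treat the normal and tangential coordinates of a row jointly.

\begin{remark}
Two cases remain open. Without tightness, we do not know whether \eqref{RV} holds for $2/3\le a\le1$. With tightness, our bound loses a factor $n^{o(1)}$ at the endpoint $a=1$.
\end{remark}

Section~\ref{s:prelim} contains preliminaries, and Section~\ref{s:disc} the discretization. Section~\ref{s:vol} estimates the volume of resonant vectors. Section~\ref{s:structure} proves the structure theorem, and Section~\ref{s:main} deduces Theorems~\ref{main} and~\ref{tight}.

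\section{Preliminaries}\label{s:prelim}

We write $|\cdot|$ for the Euclidean norm and for Lebesgue measure on $\R$. The columns of $A$ are $A_j$, and $w_J$ is the restriction of $w$ to the coordinates in $J$. We fix an exponent $\eta>0$, small in terms of the parameters of the theorems. Constants $C,c$ may depend on these parameters and on $\eta$, but the constants in $O(\eta)$ do not depend on $\eta$. We assume that $n$ is large, since bounded $n$ is handled by decreasing $c$.

\subsection{The two cases}
In the \emph{tight case}, the parameters are those of Theorem~\ref{tight}. In the \emph{general case}, that of Theorem~\ref{main}, we increase $a$ if necessary so that
$$\sum\E|A_{ij}|^p\le n^{1+pa_0}\quad\text{with}\quad 1/2<a_0<a<2/3.$$
We then put $L=n^a$, $\kappa=L/\sqrt n$ and $q=(1-b)/2$, so that $\P\{|\overline A_{ij}|\ge1\}\ge2q$. In both cases set
$$\lambda=L/\sqrt n .$$

Call column $j$ \emph{regular} if $\P\{1\le|\overline A_{rj}|\le\kappa\}\ge q$ for all but at most $n^{1-2\eta}$ indices $r$. In the tight case every column is regular. In the general case, an entry violating this inequality has $\P\{|\overline A_{rj}|>\kappa\}>q$. By Markov's inequality there are at most $Cn^{2-p(a-a_0)}$ such entries, so at most $n^{1-3\eta}$ columns are irregular.

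Put $\kappa_j=\kappa$ for regular columns and $\kappa_j=\kappa_*:=n^{a+2/p}$ for the others. Call the entry $(r,j)$ \emph{active} if $\P\{1\le|\overline A_{rj}|\le\kappa_j\}\ge q$. By Markov's inequality all entries of irregular columns are active. Thus every column has at most $n^{1-2\eta}$ inactive entries. All of this applies equally to $A^\T$.

Fix $0<t\le n^{-1/2}$ and let
$$\tA=A+tG,$$
where $G$ is an independent standard Gaussian matrix. Anti-concentration forces $nL^p\ge cn^2$, so $\sum\E|\tA_{ij}|^p\le CnL^p$. When an index $j$ is given, $B$ denotes $\tA$ with its $j$th column removed. Almost surely $B$ has rank $n-1$, and $u$ denotes a unit vector orthogonal to its columns.

\subsection{Characteristic functions}
For $w\in\R^n$ and $s\in[1,\infty]$ define
$$\|w\|_{j,s}^2=\sum_r\E\big[\sin^2(\pi\overline A_{rj}w_r)\,\mathbf 1_{\{1\le|\overline A_{rj}|\le s\}}\big],\qquad\|w\|_j=\|w\|_{j,\kappa_j}.$$
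These functionals are even and subadditive, so $\|w+z\|^2\ge\frac12\|w\|^2-\|z\|^2$. Also $\|w\|_j\le\pi\kappa_j|w|$. For any random variable $Z$ we have $|\E e^{2\pi isZ}|^2=1-2\E\sin^2(\pi s\overline Z)$. Hence $\varphi_j(w):=\E e^{2\pi i\langle\tA_j,w\rangle}$ satisfies
\begin{equation}\label{char}
|\varphi_j(w)|\le e^{-\|w\|_{j,\infty}^2-t^2|w|^2}\le\psi_j(w):=e^{-\|w\|_j^2-t^2|w|^2}.
\end{equation}
Integrating period by period, for any interval $I$ and any $\omega,\delta>0$ we have
\begin{equation}\label{comb}
\int_I\exp\big(-\delta^{-2}\sin^2(\pi\omega s)\big)\,ds\le C\delta\,(|I|+1/\omega).
\end{equation}

We use the following form of the Brascamp--Lieb inequality \cite[Theorem 1(i)]{CDP}. If $\zeta$ is a centered Gaussian vector with covariance $H\le I$ and $f_r\ge0$, then
\begin{equation}\label{BL}
\E\prod_rf_r(\zeta_r)\le\prod_r\big(\E f_r(\zeta_r)^{1/H_{rr}}\big)^{H_{rr}}.
\end{equation}

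\begin{lemma}\label{quad}
Let $M$ be a random matrix with independent entries, $w$ a unit vector, $z$ a fixed vector, $0\le H\le I$ and $s>0$. Then, with $c>0$ absolute,
$$\E\exp\big(-s^{-2}|H^{1/2}(Mw+z)|^2\big)\le\exp\Big(-c\sum_{r,i}H_{rr}w_i^2\,\P\{|\overline M_{ri}|\ge s\}\Big).$$
\end{lemma}

\begin{proof}
Assume $s=1$, and discard the indices with $H_{rr}=0$ or $w_i=0$. Write $e^{-\langle Hx,x\rangle}=\E e^{i\sqrt2\langle\zeta,x\rangle}$ with $\zeta\sim N(0,H)$. The left side is at most $\E\prod_rf_r(\zeta_r)$, where
$$f_r(\theta)=\exp\Big(-\sum_i\E\sin^2(\theta w_i\overline M_{ri}/\sqrt2)\Big).$$
Let $g\sim N(0,1)$ and $\tau_i=|w_i|\sqrt{H_{rr}}\le1$. By Jensen's inequality,
$$\E f_r(\zeta_r)^{1/H_{rr}}\le\sum_iw_i^2\,\E\exp\big(-\tau_i^{-2}\sin^2(\tau_i\overline M_{ri}g/\sqrt2)\big)\le1-c\sum_iw_i^2\,\P\{|\overline M_{ri}|\ge1\}.$$
The last step holds because $|\sin(\omega g)|\ge c\min(1,|\omega|)$ with probability at least $c$. Now apply \eqref{BL}.
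\end{proof}

A unit vector $u$ is called \emph{$y$-spread} if $\sum_{|u_r|<2/y}u_r^2\ge1/2$.

\begin{lemma}\label{spread}
Suppose $\P\{1\le|\overline A_{rj}|\le s\}\ge q$ for all $r$. Let $u$ be $y$-spread, $w\in\R^n$, $\beta\in(0,1]$ and $R,\Lambda\ge1$. Then
$$\int_{R\le|\theta|\le\Lambda}e^{-\beta\|\theta u+w\|_{j,s}^2}\,d\theta\le C_\beta\Big(\frac{1+|w|^2}{R^2}+\frac\Lambda y\Big).$$
\end{lemma}

\begin{proof}
Let $S=\{r:0<|u_r|<2/y\}$ and $p_r=u_r^2/|u_S|^2\le2u_r^2$. Let $Z_r$ have the law of $|\overline A_{rj}|$ conditioned on lying in $[1,s]$. By Jensen's inequality the integral is at most $\sum_{r\in S}p_r\E I_r$, where
$$I_r=\int_{R\le|\theta|\le\Lambda}\exp\Big(-\frac{\beta q}{2u_r^2}\sin^2\big(\pi Z_r(\theta u_r+w_r)\big)\Big)d\theta .$$
By \eqref{comb}, $I_r\le C_\beta(\Lambda|u_r|+1/Z_r)$. This is at most $C_\beta\Lambda/y$ if $Z_r\Lambda|u_r|\ge1/4$.

If $Z_r\Lambda|u_r|<1/4$ and $|w_r|\le R|u_r|/2$, then the squared sine is at least $\theta^2u_r^2$ throughout the range of integration. So $I_r\le C_\beta/R^2$.

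In the remaining case we use $I_r\le C_\beta(1+\Lambda/y)$. The indices with $|w_r|>R|u_r|/2$ have total weight at most $8|w|^2/R^2$.
\end{proof}

\begin{lemma}\label{gaps}
Suppose that all distances between points of a measurable set $T\subset\R$ lie in $[0,\beta_0]\cup\bigcup_{l=1}^k[\alpha_l,\beta_l]$, where $0<\alpha_l\le\beta_l$. Then $|T|\le\beta_0\prod_l(2\beta_l/\alpha_l)$.
\end{lemma}

\begin{proof}
Let $\beta_l$ be the largest endpoint. If $l=0$ we are done. Otherwise cover $T$ by at most $2\beta_l/\alpha_l$ half-open intervals of length $\alpha_l$. Within each of them the distances avoid $[\alpha_l,\beta_l]$, so induction on $k$ applies.
\end{proof}

\subsection{The hypersurface of singular matrices}
Let $\Sigma\subset\R^{n\times n}$ be the smooth hypersurface of matrices of rank $n-1$. For a matrix in $\Sigma$, let $x$ and $u$ be unit vectors in its kernel and in the kernel of its transpose. Let $\nu$ be the surface measure on $\Sigma$ multiplied by the density of $\tA$. Let $\varrho_j$ be the density of $\tA_j$.

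\begin{lemma}\label{coarea}
Let $F\ge0$ be a Borel function of a matrix, written $F(B,X)$ with $X$ its $j$th column. Then
\begin{equation}\label{co}
\int_\Sigma|x_j|F\,d\nu=\E\int_{u^\perp}F(B,X)\varrho_j(X)\,dX .
\end{equation}
Moreover, $\P\{\sigma_n(A)\le t\}\le5t\,\nu(\Sigma)$.
\end{lemma}

\begin{proof}
The unit normal to $\Sigma$ is $ux^\T$. So the map that deletes column $j$ has Jacobian $|x_j|$ on $\Sigma$, and its fiber over a full rank $B$ is $u^\perp$. Thus \eqref{co} is the coarea formula.

For the second claim, condition on $A$ and suppose $\sigma_n(A)\le t$. Both $\Sigma$ and the law of $G$ are invariant under right multiplication by orthogonal matrices, so we may assume $|A_n|\le t$. Given the other columns, $\langle\tA_n,u\rangle$ is normal with variance $t^2$ and mean of size at most $t$. Its density at zero is therefore at least $1/(5t)$. By \eqref{co}, the conditional version of $\nu$ has mass at least $1/(5t)$. Now average over $A$.
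\end{proof}

\begin{remark}\label{rem}
Since $\sigma_n(\tA)\le|\langle\tA_n,u\rangle|$, the same rotation gives
$$\P\{\sigma_n(A+tG)\le s\}\ge c\,(s/t)\,\P\{\sigma_n(A)\le t\}\qquad\text{for all }0<s\le t.$$
By \eqref{lower}, the matrix $M+\Xi+t_kG$ therefore attains the $k$th term of \eqref{tail} below $t_k$.
\end{remark}

\section{Discretization}\label{s:disc}

We first show that almost null vectors cannot be too close to sparse.

\begin{lemma}\label{sparse}
Let $M$ be $\tA$ or $\tA^\T$ with one row deleted, and let $M^0$ be the corresponding submatrix of $A$ or $A^\T$. Let $s\ge1$ and $n^{-1/2}\le\delta\le1$. Let $J$ be a set of at most $\delta n/\log^2n$ indices such that $\sum_r\P\{|\overline{M^0_{ri}}|\ge s\}\ge\delta n$ for each $i\in J$. Then with probability at least $1-2e^{-c\delta n}$,
$$s|w_J|\le(2/\delta)^{C}\big(|Mw|/\sqrt n+\lambda|w_{J^c}|\big)\quad\text{for all }w\in\R^n .$$
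Here $C,c$ depend only on $p,q$. In the general case, $\lambda$ may be replaced by $n^{a_0-1/2}$.
\end{lemma}

\begin{proof}
Let $m=\lceil c_2\delta n/\log(2/\delta)\rceil$ with $c_2$ small, and let $L'=(2/\delta)^{C_2}L$. The rows of $M$ are independent, and the expected number of rows of norm greater than $L'$ is at most $Cn(L/L')^p$. If $C_2$ is large, then with probability at least $1-e^{-\delta n}$ there are at most $m$ such rows.

Fix a set $I$ containing all but at most $m$ rows. Let $H$ be the orthogonal projection onto the subspace of $\R^I$ orthogonal to the top $m$ left singular vectors of the submatrix $M_{I,J^c}$. Then $H$ is independent of the columns in $J$, and its kernel has dimension at most $2m\le\delta n/2$. By Lemma~\ref{quad}, applied conditionally on $H$ and $G$, each unit vector $w$ supported on $J$ satisfies
$$\P\{|HMw|\le cs\sqrt{\delta n}\}\le e^{-c\delta n}.$$
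Take the union bound over all $I$ and over an $n^{-C}$-net of such vectors, which has size $e^{o(\delta n)}$. This is possible if $c_2$ is small.

Now let $I$ be the set of rows of norm at most $L'$. Then $\|HM\|\le L'\sqrt n$, so the lower bound passes from the net to all vectors supported on $J$. Also $|HMw_{J^c}|\le L'\sqrt{n/m}\,|w_{J^c}|$. Hence
$$cs\sqrt{\delta n}\,|w_J|\le|Mw|+L'\sqrt{n/m}\,|w_{J^c}|.$$
Only the moment bound was used for $L$, which gives the last assertion.
\end{proof}

Let $\V$ be the set of $v\in\R^n$ with the following three properties:
\begin{itemize}
\item $|v|\le\lambda n^\eta$;
\item at most $n^{1-\eta}$ coordinates satisfy $|v_r|>2/\sqrt n$;
\item at least $n^{1-\eta}/\log^2n$ coordinates satisfy $1/\sqrt n\le|v_r|\le2/\sqrt n$.
\end{itemize}
Note that $|v|\ge n^{-\eta}$ on $\V$. From now until the end of Section~\ref{s:structure}, the index $j$ is fixed.

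\begin{lemma}\label{V}
With probability at least $1-e^{-cn}$, every $w$ with $|B^\T w|\le\sqrt n$ and $|w|\ge n^\eta$ is a positive multiple of a vector in $\V$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{sparse} to $B^\T$ with $s=1$, $\delta=q/2$ and all sets $J$ of size $m=\lfloor n^{1-\eta}\rfloor$. For $w$ as in the statement it gives $|w|\le C\lambda|w_{J^c}|$. So the $m$ largest values $|w_r|$ lie between $c|w|/L$ and $|w|$. Some interval $[\mu,2\mu]$, with $\mu$ one of these values, contains at least $cm/\log n$ of them. Then $w/(\mu\sqrt n)\in\V$.
\end{proof}

The next lemma replaces a union bound over a net by a volume estimate.

\begin{lemma}\label{first}
There is an event $\mathcal G$, depending on $B$ and of probability at least $1-e^{-n}$, such that for every bounded Borel set $U\subset\R^n$,
\begin{multline*}
\P\big(\mathcal G\cap\{\exists w\in U:|B^\T w|\le\sqrt n\}\big)\\
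\le(CL)^n\vol\big(U+[-1/L,1/L]^n\big)\sup_{w\in U}\prod_{i\ne j}\int_0^1e^{-\|\theta w\|_i^2/2}d\theta .
\end{multline*}
\end{lemma}

\begin{proof}
The rows $B^r$ are independent, so $\E\prod_r(1+|B^r|/L)^p\le C^n$. Let $\mathcal G$ be the event $\prod_r(1+|B^r|/L)\le C_3^n$, with $C_3$ large.

If $z$ is uniform in the box $|z_r|\le1/(L+|B^r|)$, then $\E_z|B^\T z|^2\le n$. So on $\mathcal G$ the set of $z\in[-1/L,1/L]^n$ with $|B^\T z|\le2\sqrt n$ has volume at least $(c/L)^n$. Let $U^+=U+[-1/L,1/L]^n$. The event in the lemma therefore implies
$$\int_{U^+}e^{-|B^\T w'|^2}dw'\ge(c/L)^n .$$

Esseen's inequality \cite{Ess} gives
$$\E e^{-Z^2}\le C\Le(Z,1)\le C\int_0^1|\E e^{2\pi i\theta Z}|\,d\theta .$$
Write $w'=w+z$ with $w\in U$ and $\|z\|_\infty\le1/L$. For $|\theta|\le1$ we have $\|\theta z\|_i^2\le\sum_r\E(\pi|\overline A_{ri}|/L)^p$, and these bounds sum over $i$ to at most $Cn$. By \eqref{char} and independence of the columns,
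$$\E e^{-|B^\T w'|^2}\le C^n\prod_{i\ne j}\int_0^1e^{-\|\theta w\|_i^2/2}d\theta .$$
Markov's inequality completes the proof.
\end{proof}

\section{The volume of resonant vectors}\label{s:vol}

In this section we consider an integer $1\le k\le\log^2n$, frequencies $\omega_1,\dots,\omega_k>0$, columns $i_1,\dots,i_k$, and a level $D\ge1$. Put
$$\kappa'=\max_l\kappa_{i_l},\qquad\omega_0=\frac D{\kappa'},\qquad\rho_l=\frac D{\sqrt n}+\kappa'\,\frac{\omega_{l-1}}{\omega_l}.$$

\begin{lemma}\label{volume}
Let $D\le3\sqrt n$. Consider the vectors $v\in[-n^{a+1},n^{a+1}]^n$ that have at most $n^{1-\eta}$ coordinates with $|v_r|>4/\sqrt n$ and satisfy $\|\omega_lv\|_{i_l}\le15D$ for all $l$. They form a set of volume at most $\big(C^kn^{-1/2}\prod_l\rho_l\big)^n$.
\end{lemma}

\begin{proof}
Let $\delta=D/\sqrt n$ and $\ell_l=\delta/(\kappa'\omega_l)$, so that $\ell_0=n^{-1/2}$. The indicator of the conditions $\|\omega_lv\|_{i_l}\le15D$ is at most $e^{225kn}\prod_r\prod_lf_{rl}(v_r)$, where
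$$f_{rl}(s)=\exp\Big(-\delta^{-2}\,\E\big[\sin^2(\pi\omega_l\overline A_{ri_l}s)\mathbf 1_{\{1\le|\overline A_{ri_l}|\le\kappa_{i_l}\}}\big]\Big).$$

Suppose that all entries $(r,i_l)$ are active. The function $\sqrt{-\log f_{rl}}$ is $(\pi/\ell_l)$-Lipschitz. So $\sup f_{rl}\le C\inf f_{rl}^{1/2}$ on each interval of length $\ell_l$. Cover an interval of length $\ell_{l-1}$ by consecutive intervals $I'$ of length $\ell_l$. By Jensen's inequality and \eqref{comb},
$$\sum_{I'}\ell_l\sup_{I'}f_{rl}\le C\int_{\bigcup I'}f_{rl}^{1/2}\le C\delta\Big(\ell_{l-1}+\ell_l+\frac1{\omega_l}\Big)\le C\rho_l\,\ell_{l-1}.$$
By downward induction on $l$, the integral of $\prod_{l'\ge l}f_{rl'}$ over any interval of length $\ell_{l-1}$ is at most $\ell_{l-1}\prod_{l'\ge l}C\rho_{l'}$. In particular,
\begin{equation}\label{onedim}
\int_{|s|\le4/\sqrt n}\prod_lf_{rl}(s)\,ds\le C^kn^{-1/2}\prod_l\rho_l .
\end{equation}

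There are at most $2^n$ choices for the set of large coordinates. On these coordinates, and on those involving an inactive entry, bound the integral by $2n^{a+1}$. There are at most $2n^{1-\eta}$ of them, and the right side of \eqref{onedim} is at least $n^{-(k+1)/2}$. So they cost a total factor $e^{o(n)}$.
\end{proof}

Define
$$\K_i(v,\Theta)=\int_0^\Theta e^{-\|\theta v\|_i^2/2}\,d\theta,\qquad\K(v,\Theta)=\Big(\prod_{i\ne j}\K_i(v,\Theta)\Big)^{1/n}.$$

\begin{proposition}\label{entropy}
There is a constant $C_0\ge1$ such that the following holds with probability at least $1-2e^{-n}$. Let $v\in\V$, $\Theta\in[1/\lambda,e^n]$, $D\in[1,\sqrt n]$, and let $\omega_l\in[1,e^n]$ and $i_l$ be as above. If
$$\Theta|B^\T v|\le\sqrt n,\qquad\|\omega_lv\|_{i_l}\le D,\qquad\kappa'\omega_l\le\lambda\Theta D\qquad(1\le l\le k),$$
then
\begin{equation}\label{ent}
\lambda\,\K(v,\Theta)\prod_{l=1}^kC_0\rho_l\ge1 .
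\end{equation}
\end{proposition}

\begin{proof}
Round $\Theta$ down to a power of $2$ and replace $D$ by $\lceil D\rceil+1$. Move each $\omega_l$ to the nearest point of $n^{-C}\mathbb Z$, with $C$ so large that $\|\omega_lv\|_{i_l}$ changes by at most $1$. The hypotheses persist, with $\Theta\ge1/(2\lambda)$ and $\kappa'\omega_l\le4\lambda\Theta D$. The left side of \eqref{ent} grows by a factor at most $C^k$. For each $k$ there are at most $e^{2kn}$ choices of rounded parameters and columns.

Fix one such choice. Let $U$ consist of the vectors $\Theta v$ for which $v\in\V$, $\|\omega_lv\|_{i_l}\le D$ for all $l$, and the left side of \eqref{ent} is at most $C^k$. If $\|z\|_\infty\le1/(L\Theta)$, then
$$\|z\|_\infty\le2/\sqrt n\qquad\text{and}\qquad\|\omega_lz\|_{i_l}\le\frac{\pi\kappa'\omega_l}{\lambda\Theta}\le4\pi D.$$
So Lemma~\ref{volume} applies to $\Theta^{-1}(U+[-1/L,1/L]^n)$. The probability in Lemma~\ref{first} is thus at most
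$$(CL)^n\Big(\frac{C^k\Theta}{\sqrt n}\prod_l\rho_l\Big)^n\Theta^{1-n}\sup_{\Theta v\in U}\K(v,\Theta)^n\le(C/C_0)^{kn}.$$
Choose $C_0$ large and take the union bound.
\end{proof}

\section{The structure of the normal vector}\label{s:structure}

Put
$$\Lambda=\lambda n^{3\eta},\qquad\Psi(\Theta)=\max_{k\ge1}n^{-k(k-1)/4}\min\{\Theta,\lambda^k\}.$$

\begin{theorem}\label{structure}
There are constants $\delta_0,c_0>0$ and an event $\mathcal E_j$, depending on $B$ and of probability at least $1-e^{-cn}$, on which the following hold.
\begin{enumerate}
\item[(a)] For every $w\in\R^n$ and every interval $I$ of length at most $e^{c_0n/2}$,
$$|\{\theta\in I:\|\theta u+w\|_j\le\delta_0\sqrt n/2\}|\le e^{C\log^3n}.$$
\item[(b)] Assume the general case, or the tight case with $\lambda<n^{1/2-6\eta}$. If column $j$ is regular, then $\|w\|_j>n^\eta$ for all $w$ with $|B^\T w|\le\sqrt n$ and $\Lambda\le|w|\le e^{c_0n/2}$.
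\item[(c)] Assume the tight case with $\lambda\ge n^{1/2-6\eta}$. If $u$ is $y$-spread, $1\le y\le4\sqrt n$ and $\lambda\le\Theta\le e^{c_0n/2}$, then
$$|\{\theta\in[0,\Theta]:\|\theta u\|_j\le n^\eta/2\}|\le n^{O(\eta)}\Psi(\Theta)/y .$$
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal E_j$ be the intersection of the events in Lemma~\ref{V} and Proposition~\ref{entropy}. On it the argument is deterministic. Put $\delta_0=1/(4C_0)$ and $c_0=\delta_0^2/10$, and fix $v\in\V$.

Call $\theta\ge0$ a \emph{strong resonance} if $\|\theta v\|_i\le n^\eta$ for some regular column $i$. Call it a \emph{weak resonance of column $i$} if $\|\theta v\|_i\le\delta_0\sqrt n$. Define two kinds of sequences, with the value $\infty$ when no candidate exists:
\begin{itemize}
\item $\theta_0=n^\eta$, and $\theta_l$ is the least strong resonance in $[n^\eta\theta_{l-1},\infty)$;
\item $\vartheta_0^i=1$, and $\vartheta_l^i$ is the least weak resonance of column $i$ in $[n\kappa_*\vartheta^i_{l-1},\infty)$.
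\end{itemize}
Let $k(\Theta)$ be the number of $l\ge1$ with $\theta_l\le\Theta$. Put
$$k_0=\lceil\eta^{-2}\rceil,\qquad k_1=\lfloor\log^2n\rfloor,\qquad\Theta_*=\min\big\{\theta_{k_0},\min_i\vartheta^i_{k_1}\big\}.$$

\medskip\noindent\textbf{Step 1. The first gap.}
Let $n^{2\eta}\le\theta\le\sqrt n/(4\kappa)$. Use the active coordinates with $1\le\sqrt n|v_r|\le2$, and the bound $\sin^2(\pi s)\ge4s^2$ for $|s|\le1/2$. For every regular $i$ they give
$$\|\theta v\|_i^2\ge c\theta^2n^{-\eta}/\log^2n>n^{2\eta}.$$
Hence
\begin{equation}\label{firstgap}
\theta_1\ge\sqrt n/(4\kappa).
\end{equation}

\medskip\noindent\textbf{Step 2. Bounds below $\Theta_*$.}
Let $1/\lambda\le\Theta\le\min\{\Theta_*,e^{c_0n}\}$. Suppose that $\|\theta v+w\|_i\le\delta_0\sqrt n/2$ for all $\theta$ in a set $T$ of diameter at most $\Theta$. The distances in $T$ are weak resonances of column $i$, so they lie in $\bigcup_{0\le l\le k_1}[\vartheta_l^i,n\kappa_*\vartheta^i_l]\cup[0,1]$. Lemma~\ref{gaps} gives
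\begin{equation}\label{weak}
|T|\le e^{C\log^3n}.
\end{equation}
By the choice of $c_0$, it follows that $\K_i(v,\Theta)\le e^{C\log^3n}$ for every $i$.

For regular $i$, the distances in $\{\theta\in[0,\Theta]:\|\theta v\|_i\le n^\eta/2\}$ are strong resonances. By Lemma~\ref{gaps} this set has measure at most $n^{2\eta}(2n^\eta)^{k(\Theta)}$. By \eqref{weak}, the rest of $[0,\Theta]$ contributes at most $1$ to $\K_i(v,\Theta)$. We also have $\K_i\le\Theta$ for all $i$, and at most $n^{1-3\eta}$ columns are irregular. Therefore
\begin{equation}\label{Kbound}
\K(v,\Theta)\le Cn^{2\eta}\min\{\Theta,n^{\eta k(\Theta)}\}.
\end{equation}

In Steps 3--5 we assume that
\begin{equation}\label{range}
1\le\Theta\le\min\{\Theta_*,e^{c_0n}\}\qquad\text{and}\qquad\Theta|B^\T v|\le\sqrt n .
\end{equation}

\medskip\noindent\textbf{Step 3. There are few weak resonances.}
Suppose $\Theta=\vartheta^i_{k_1}$. Apply Proposition~\ref{entropy} with $D=\delta_0\sqrt n$ and $\omega_l=\vartheta_l^i$, $i_l=i$ for $l<k_1$. Then $C_0\rho_l\le2C_0\delta_0=1/2$ for each $l$. By \eqref{Kbound} we get $1\le n^C2^{-k_1}$, which is false.

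\medskip\noindent\textbf{Step 4. Strong resonances in the general case.}
Here $\kappa=\lambda\le n^{1/6}$. Suppose $\theta_1\le\Theta$. Apply Proposition~\ref{entropy} at the scale $\theta_1$, with $k=1$, $\omega_1=\theta_1$ and $D=n^\eta$. By \eqref{firstgap}, $\rho_1\le5\kappa n^{\eta-1/2}$. By \eqref{Kbound} we get $1\le C\lambda^2n^{4\eta-1/2}$, which is false. Hence $k(\Theta)=0$.

\medskip\noindent\textbf{Step 5. Strong resonances in the tight case.}
Write $\lambda=n^g$ and $\theta_l=n^{s_l}$, and put
$$e_l=s_l-s_{l-1}-\eta\ge0,\qquad\Gamma_k=\sum_{l=1}^k\min\{\tfrac12-2\eta,e_l\},\qquad h=\tfrac12-6\eta .$$
Thus $e_l$ measures the $l$th gap. By \eqref{firstgap}, $\Gamma_k\ge1/2-3\eta$ for $k\ge1$.

Let $1\le k\le k(\Theta)$ and $k'=k(\theta_k/\lambda)$. Apply Proposition~\ref{entropy} at the scale $\theta_k/\lambda$, with $\omega_l=\theta_l$ for $l\le k$ and $D=n^\eta$. Since $\kappa$ is a constant, $\prod_l\rho_l\le Cn^{-\eta k-\Gamma_k}$. Together with \eqref{Kbound}, this gives
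\begin{equation}\label{window}
\eta k+\Gamma_k\le g+\min\{s_k-g,\eta k'\}+3\eta .
\end{equation}
In particular $\Gamma_k\le g+3\eta$, so $g\ge h$ and $k'<k$. Thus $k(\Theta)=0$ if $g<h$.

We claim that there is an integer $m\ge1$ such that
\begin{equation}\label{stages}
\Gamma_k\ge mh\qquad\text{and}\qquad\eta k\le\min\{mg,s_k\}-\frac{m(m+1)}2h+3\eta m .
\end{equation}
If $k'=0$, then \eqref{window} gives this with $m=1$. Otherwise, by induction, \eqref{stages} holds for $k'$ with some $m$. We have $s_k-s_{k'}\ge g$, and \eqref{window} gives $\eta(k-k')\le g-\Gamma_k+3\eta$. Hence
$$\sum_{k'<l\le k}e_l=s_k-s_{k'}-\eta(k-k')\ge\Gamma_k-3\eta\ge h .$$
So $\Gamma_k\ge\Gamma_{k'}+h\ge(m+1)h$, and then $\eta k\le\eta k'+g-(m+1)h+3\eta$. Since $s_{k'}+g\le s_k$, this proves \eqref{stages} for $k$ with $m+1$.

From $mh\le g+3\eta$ we get $m\le3a$. So $\eta k\le3a^2+1$, and $k(\Theta)<k_0$. Moreover, if $k(\Theta)\ge1$, then for some $m\ge1$,
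\begin{equation}\label{runs}
n^{\eta k(\Theta)}\le n^{O(\eta)}\,n^{-m(m+1)/4}\min\{\lambda^m,\Theta\}.
\end{equation}

\medskip\noindent\textbf{Step 6. Conclusion.}
Steps 3--5 show that $\Theta=\Theta_*$ cannot satisfy \eqref{range}. Consequently, if $1\le\Theta\le e^{c_0n}$ and $\Theta|B^\T v|\le\sqrt n$, then $\Theta<\Theta_*$ and all the preceding bounds apply.

For (b), Lemma~\ref{V} gives $w=\Theta v$ with $v\in\V$ and $n^{2\eta}\le\Theta\le e^{c_0n}$. By Steps 4 and 5, $k(\Theta)=0$. So $\Theta$ is not a strong resonance.

For (a) and (c), Lemma~\ref{V} gives $u=v/|v|$ with $v\in\V$ and $B^\T v=0$. Since $n^{-\eta}\le|v|\le\lambda n^\eta$, part (a) follows from \eqref{weak}.

Let $T$ be the set in (c) and let $k=k(\Theta/|v|)$. Since $u$ is $y$-spread, $\|su\|_j^2\ge2qs^2$ for $0\le s\le y/(4\kappa)$. So the distances in $T$ lie in
$$[0,Cn^\eta]\ \cup\ \big[y/(4\kappa),\,n^{2\eta}|v|\big]\ \cup\ \bigcup_{l=1}^k\big[|v|\theta_l,\,n^\eta|v|\theta_l\big],$$
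where the second interval may be empty. Lemma~\ref{gaps} gives
$$y|T|\le n^{O(\eta)}\max\{y,|v|\}\,n^{\eta k}.$$
If $k=0$, this is at most $n^{O(\eta)}\lambda\le n^{O(\eta)}\Psi(\Theta)$. If $k\ge1$, apply \eqref{runs} at the scale $\Theta/|v|$. Using $y\le4n^{m/2}$, we get
\begin{align*}
|v|\,n^{\eta k}&\le n^{O(\eta)}n^{-m(m+1)/4}\min\{\lambda^{m+1},\Theta\},\\
y\,n^{\eta k}&\le n^{O(\eta)}n^{-m(m-1)/4}\min\{\lambda^m,\Theta\}.
\end{align*}
Both are at most $n^{O(\eta)}\Psi(\Theta)$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{tight}}\label{s:main}

We may assume that $e^{-c_1n}\le t\le n^{-1/2}$, with $c_1>0$ a small constant. Larger $t$ is trivial, and smaller $t$ follows by monotonicity. By Lemma~\ref{coarea}, it suffices to bound $\nu(\Sigma)$.

Fix $\beta\in(0,1]$, and take $c_1$ small in terms of $\beta$. We will need only two values of $\beta$. On $\mathcal E_j$, for every $w\in\R^n$,
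\begin{equation}\label{crude}
\int_\R\psi_j(\theta u+w)^\beta\,d\theta\le e^{C\log^3n},\qquad
\int_{\{\theta:\ \psi_j(\theta u+w)\le\exp(-n^{2\eta}/4)\}}\psi_j(\theta u+w)^\beta\,d\theta\le n^{-2}.
\end{equation}
For the first bound, use Theorem~\ref{structure}(a) on the interval where $|\theta u+w|\le e^{2c_1n}$, and the Gaussian factor in $\psi_j$ outside it. The second bound follows from the first with $\beta/2$ in place of $\beta$.

\subsection{Reduction to single columns}
Below, $y$ ranges over the powers of two in $[1,4\sqrt n]$. For a unit vector $x$, let $y(x)$ be the least such $y$ with $\sum_{|x_j|\ge1/y}x_j^2\ge1/2$. Then $x$ is $y$-spread for every $y\le y(x)$. Transposition exchanges the two kernel vectors and preserves our hypotheses. So it suffices to bound the measure of
$$\Sigma_1=\{y(x)\le y(u)\}\subset\Sigma .$$

Let $J$ be the set of irregular columns, and let $\Sigma_0=\{|x_J|>1/2\}$. We claim that $\nu(\Sigma_0)\le1$. Only the general case needs an argument. Apply Lemma~\ref{sparse} to $\tA$ with row $r$ deleted, with $s=\kappa$ and $\delta=qn^{-2\eta}/2$. With probability at least $1-2\exp(-cn^{1-2\eta})$, the unit kernel vector of this matrix satisfies
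$$|x_J|\le n^{O(\eta)-(a-a_0)}\le1/2.$$
Now use $\sum_r|u_r|\ge1$ and \eqref{co} for rows. The inner integral in \eqref{co} is at most a one-dimensional density. It is always at most $1/t$. By \eqref{crude} for $A^\T$, it is at most $e^{C\log^3n}$ outside an event of probability $e^{-cn}$. Hence
$$\nu(\Sigma_0)\le n\big(2e^{C\log^3n-cn^{1-2\eta}}+e^{-cn}/t\big)\le1.$$

For each $j$ and $y$, define
$$H=(I+y^2BB^\T)^{-1},\qquad N_j=\tr H\ge1,\qquad F_j(X)=e^{-\langle HX,X\rangle},$$
$$\mu_j=\E[F_j(\tA_j)\mid B],\qquad f_j(z)=\int_{\langle X,u\rangle=z}F_j(X)\varrho_j(X)\,dX .$$
If a matrix in $\Sigma$ has $|x_j|\ge1/y$, then its $j$th column is $X=B\xi$ with $|\xi|\le y$. So $F_j(X)\ge e^{-1}$.

On $\Sigma_1\setminus\Sigma_0$, the regular coordinates with $|x_j|\ge1/y(x)$ carry at least a quarter of $|x|^2$. Sort them into the ranges $1/y\le|x_j|<2/y$. This gives
$$1\le8e\sum_y\frac1y\sum_{j\text{ regular}}|x_j|\,F_j\,\mathbf 1_{\{u\text{ is $y$-spread}\}}.$$
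Integrate using \eqref{co}, and use $f_j(0)\le1/t$ outside $\mathcal E_j$. We obtain
\begin{equation}\label{reduction}
\nu(\Sigma_1)\le2+C\sum_yS(y),\qquad S(y)=\frac1y\sum_{j\text{ regular}}\E\big[f_j(0)\,\mathbf 1_{\mathcal E_j}\mathbf 1_{\{u\text{ is $y$-spread}\}}\big].
\end{equation}

Let $w\sim N(0,H/2\pi^2)$, so that $F_j(X)=\E_we^{2\pi i\langle w,X\rangle}$. The function $f_j$ is continuous, and Fourier inversion gives
\begin{equation}\label{fourier}
f_j(0)\le\int_\R|\widehat f_j(\theta)|\,d\theta,\qquad|\widehat f_j(\theta)|\le\min\big\{\mu_j,\ \E_w|\varphi_j(\theta u+w)|\big\}.
\end{equation}

The next lemma says that about $y^2$ columns contribute to $S(y)$.

\begin{lemma}\label{count}
We have $\mu_j\le e^{-cN_j}$ and $\sum_j\E\mu_j^{1-2\eta}\le Cy^2(n/y^2)^{4\eta}$.
\end{lemma}

\begin{proof}
The first bound is Lemma~\ref{quad} for a single column. By the Schur complement formula,
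$$F_j(\tA_j)\le\frac{y^2}{1+y^2\langle H\tA_j,\tA_j\rangle}=y^2\big[(I+y^2\tA^\T\tA)^{-1}\big]_{jj}.$$
Since $\tA\tA^\T\ge BB^\T$, we have $\tr(I+y^2\tA^\T\tA)^{-1}\le N_j$ for every $j$. Thus $\sum_j\E(\mu_j/N_j)\le y^2$. The first bound gives $N_j\le C\mu_j^{-2\eta}$, so $\sum_j\E\mu_j^{1+2\eta}\le Cy^2$. Now apply H\"older's inequality, noting that $(1-2\eta)/(1+2\eta)\ge1-4\eta$ and $y^2\le16n$.
\end{proof}

\subsection{Proof of Theorem \ref{tight}}
We may assume $t\le1/\lambda$, since otherwise the right side of \eqref{tail} exceeds $1$. Then $\Psi(1/t)\ge\lambda$.

Since $\kappa$ is a constant, $\|w\|_j^2+t^2|w|^2\le C|w|^2$. For a small constant $\beta'>0$, subadditivity and Lemma~\ref{count} give
$$\E_w|\varphi_j(\theta u+w)|\le\psi_j(\theta u)^{\beta'/2}\,\E_we^{C\beta'|w|^2}\le\psi_j(\theta u)^{\beta'/2}e^{C\beta'N_j}\le\mu_j^{-1}\psi_j(\theta u)^{\beta'/2}.$$
Take the geometric mean of the two bounds in \eqref{fourier}, with weights $1-\eta$ and $\eta$. With $\beta=\eta\beta'/2$ this yields
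$$f_j(0)\le\mu_j^{1-2\eta}\int_\R\psi_j(\theta u)^\beta\,d\theta .$$

Suppose that $\mathcal E_j$ holds and $u$ is $y$-spread. If $\lambda<n^{1/2-6\eta}$, use Lemma~\ref{spread} for $|\theta|\le\Lambda$, and use Theorem~\ref{structure}(b) with \eqref{crude} for $|\theta|>\Lambda$. The integral is then at most $C(1+\Lambda/y)$. If $\lambda\ge n^{1/2-6\eta}$, use Theorem~\ref{structure}(c) with $\Theta=n^\eta/t$, together with \eqref{crude}. In both cases,
$$\int_\R\psi_j(\theta u)^\beta\,d\theta\le C+n^{O(\eta)}\Psi(1/t)/y .$$
By Lemma~\ref{count},
$$S(y)\le C\sqrt n\,(y/\sqrt n)^{1-8\eta}+n^{O(\eta)}\Psi(1/t).$$
Summing over $y$ in \eqref{reduction} gives $\nu(\Sigma_1)\le C\sqrt n+n^{O(\eta)}\Psi(1/t)$. Since $t\Psi(1/t)$ is the maximum in \eqref{tail}, the theorem follows when $\eta$ is small in terms of $\gamma$. \qed

\subsection{Proof of Theorem \ref{main}}
Let $j$ be regular, and suppose that $\mathcal E_j$ holds and $u$ is $y$-spread. The Gaussian vector $B^\T w$ has covariance at most $I/2\pi^2$, and $\langle w,u\rangle$ has variance $1/2\pi^2$. So with probability at least $1-\exp(-n^\eta)$ we have
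$$|B^\T w|\le\sqrt n\qquad\text{and}\qquad|\langle w,u\rangle|\le\Lambda.$$
For such $w$ and $|\theta|\ge2\Lambda$, we have $\psi_j(\theta u+w)\le\exp(-n^{2\eta})$. This follows from Theorem~\ref{structure}(b) if $|\theta u+w|\le e^{c_0n/2}$, and from the Gaussian factor otherwise. The two bounds in \eqref{crude} now give
$$\E_w\int_{|\theta|\ge2\Lambda}|\varphi_j(\theta u+w)|\,d\theta\le1/n .$$
We bound the lower frequencies in two ways.

First, \eqref{fourier} gives $f_j(0)\le4\Lambda\mu_j+1/n$. By Lemma~\ref{count},
\begin{equation}\label{small}
S(y)\le C\Lambda n^{4\eta}y+1 .
\end{equation}

Second, put $R_0=(16n/y^2)^{1/3}$ and $R=R_0\sqrt{N_j}$. Use the bound $\mu_j$ for $|\theta|\le R$, and Lemma~\ref{spread} with $s=\infty$ for $R\le|\theta|\le2\Lambda$. Since $\E|w|^2\le N_j$ and $\sqrt{N_j}\,\mu_j\le C\mu_j^{1-2\eta}$, we get
$$f_j(0)\le C\big(R_0\mu_j^{1-2\eta}+R_0^{-2}+\Lambda/y\big)+1/n .$$
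By Lemma~\ref{count},
\begin{equation}\label{large}
S(y)\le C\sqrt n\,(y/\sqrt n)^{1/3-8\eta}+Cn\Lambda/y^2+1 .
\end{equation}

Use \eqref{small} for $y\le n^{1/3}$ and \eqref{large} for $y>n^{1/3}$. Then \eqref{reduction} gives
$$\nu(\Sigma_1)\le C\sqrt n+C\lambda n^{1/3+7\eta}\le C\sqrt n,$$
because $\lambda=n^{a-1/2}$ and $a<2/3$. Lemma~\ref{coarea} with $t=\varepsilon/\sqrt n$ completes the proof. \qed

\end{document}
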